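\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\setlist{nolistsep}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\co}{Conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A Short Proof of Pugh's Isoperimetric Inequality]{A Short Proof of Pugh's Generalization of Reifenberg's Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pugh showed that Reifenberg's isoperimetric inequality can be realized by a Hausdorff limit of diffeomorphisms which fix the boundary set. We give a short, self-contained proof of the full theorem. It consists of one averaging estimate and two explicit flows, and uses neither induction nor slicing.
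\end{abstract}

\maketitle

\section{Introduction}

Throughout, \(m\) and \(n\) are integers with \(2\leq m\leq n\), and \(\HH^d\) is Hausdorff measure of dimension \(d\). Reifenberg's solution of the Plateau problem relies on the following inequality.

\begin{thm}[\cite{reifenberg} Chapter 1, Lemma 8]
\label{thm:reif}
For some finite \(K=K(n)\), every compact \(A\subset\R^n\) is spanned by a compact set \(X\) which lies in the convex hull of \(A\), stays within distance \(K\cdot\HH^{m-1}(A)^{1/(m-1)}\) of \(A\), and has
\[ \HH^m(X)^{m-1}\leq K\cdot\HH^{m-1}(A)^m. \]
\end{thm}

Spanning is meant in the sense of \v{C}ech homology, and will play no role below. In the axiomatic Plateau problem of Harrison and Pugh \cite{elliptic}, new competitors must be obtained from old ones by deformations and Hausdorff limits. Pugh \cite{pugh} proved a version of Theorem \ref{thm:reif} suited to this setting, and our purpose is to give a simpler proof of it. We write \(\co(A)\) for the convex hull of \(A\) and \(N(A,r)\) for its closed \(r\)-neighborhood.

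\begin{thm}[\cite{pugh} Theorem 3]
\label{thm:main}
Some finite \(K=K(n)\) has the following property. Let \(A\) be a compact subset of a closed ball \(B\subset\R^n\), and let \(L>0\) satisfy \(\HH^{m-1}(A)\leq L^{m-1}\). Then one can find diffeomorphisms \((\phi_i)_{i\in\N}\) of \(\R^n\), each equal to the identity on \(A\cup(\R^n\setminus B)\), and a closed \((m-1)\)-rectifiable set \(S\) with \(\HH^{m-1}(S)<\infty\), such that for every closed \(Y\subset B\) with \(Y\cap\partial B\subset A\), some subsequence of \((\phi_i(Y))_{i\in\N}\) converges in the Hausdorff metric to a set \(\tilde Y\) for which
\begin{enumerate}
\item\label{main:a} \(\HH^m(\tilde Y)^{m-1}\leq K\cdot\HH^{m-1}(A)^m\);
\item\label{main:b} \(\tilde Y\setminus S\subset\co(A)\cap N(A,K\cdot L)\);
\item\label{main:c} \(\tilde Y\cap\partial B\subset A\); and
\item\label{main:d} \(\tilde Y\) is \(m\)-rectifiable whenever \(A\) is \((m-1)\)-rectifiable.
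\end{enumerate}
\end{thm}

The version for a single compact set \(Y\subset\R^n\) (\cite{pugh} Theorem 2) follows by taking \(B\) large. Our argument gives slightly more than is stated. If \(A\) is non-empty, then all of \(\tilde Y\), including the exceptional part, lies in \(\co(A)\). The sequence \((\phi_i)\) depends only on \(A\) and \(B\), and each \(\phi_i\) is isotopic to the identity relative to \(A\cup(\R^n\setminus B)\).

The proof in \cite{pugh}, the only earlier one we know, follows Reifenberg's double induction over slices of \(B\). It performs a deformation on each slice and must track how the deformations on neighboring slices interact.\footnote{The auxiliary propositions \(P(m,k,N,n)\) about slices which carry that induction are not needed here, and we do not reprove them.} We instead let \(A\) move. A product \(F\) of one-variable staircase functions sends \(A\) into a set of dimension \(m-2\), and the segments joining \(a\in A\) to \(F(a)\) sweep out little \(\HH^m\) measure (Lemma \ref{lem:stair}). Since the staircases are monotone, the motion from \(x\) to \(F(x)\) and on to the center of \(B\) is approximated by an isotopy. Cutting this isotopy off near \(A\) holds \(A\) fixed and carries \(Y\) close to the set that \(A\) would have swept out (Lemma \ref{lem:flow}). The convex hull is dealt with once, at the end, by projecting onto it (Lemma \ref{lem:hull}).

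Several of the ingredients are borrowed. Proving an isoperimetric inequality by pushing the boundary into a low-dimensional skeleton is the method of Federer and Fleming \cite{federerfleming}; see \cite{white} for estimates averaged over translations, and \cite{davidsemmes,fangkolasinski} for deformations of sets. In \cite{elliptic}, such projections are approximated by diffeomorphisms and combined with cones. Suitably shifted staircases in one variable appear, for a different purpose, in \cite{takac} \S3.1. Cutting off the velocity field of an isotopy is the device behind the isotopy extension theorem (\cite{hirsch} Chapter 8), and for \(F=0\) our Lemma \ref{lem:flow} is an approximate cone construction as in \cite{delellis} and \cite{pugh} Lemma 6. No result from these works is used in the proof.

\section{Notation}

We write \(l(x,y)\) for the closed segment joining \(x\) and \(y\), and \(C(X,0)=\bigcup_{x\in X}l(x,0)\) for the cone over \(X\). As in \cite{pugh}, \(\HH^d\) is defined using the sums \(\sum(\diam(U_i)/2)^d\); another normalization would only change \(K\). A set is \emph{\textbf{\(d\)-rectifiable}} if countably many Lipschitz images of \(\R^d\) cover it up to an \(\HH^d\) null set. Cubes are closed, with sides parallel to the axes.

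We assume that \(B\) is centered at the origin and has radius \(R\). Let \(\GG\) be the group of diffeomorphisms of \(\R^n\) generated by the flows of smooth time-dependent vector fields supported in a compact subset of \(\inte(B)\setminus A\). Elements of \(\GG\) fix \(A\cup(\R^n\setminus\inte(B))\) pointwise. We call \(Y\subset B\) \emph{\textbf{admissible}} if it is closed and \(Y\cap\partial B\subset A\). Admissibility is preserved by \(\GG\). It is also preserved by taking convex hulls, because every point of \(\partial B\) is an extreme point of \(B\).

We call a map \(F:\R^n\to\R^n\) \emph{\textbf{inward}} if
\[ F(x)=(f_1(x_1),\dots,f_n(x_n)), \]
where each \(f_j\) is smooth and non-decreasing, and \(f_j(s)\in l(0,s)\) for all \(s\in\R\). Note that then \(|F(x)|\leq|x|\) and \(|x-F(x)|\leq|x|\). The \emph{\textbf{trace}} of \(A\) under \(F\) is the compact set
\[ T_F=\bigcup_{a\in A}l(a,F(a)). \]

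If \(A\) is non-empty, let \(P:\R^n\to\co(A)\) be the nearest point projection. Recall that \(P\) is \(1\)-Lipschitz, and is constant on each segment \(l(x,P(x))\).

\section{Lemmas and Constructions}

In this section, \(A\) is a non-empty compact subset of \(B\). The first lemma contains the measure estimate.

\begin{lem}
\label{lem:stair}
Let \(K_0=2^{n+4}\,6^n\,n^{n/2}\). If \(0<L<\infty\) and \(\HH^{m-1}(A)\leq L^{m-1}\), then there is an inward map \(F\) such that
\begin{enumerate}
\item\label{stair:a} \(|F(x)-x|\leq K_0\cdot L\) for all \(x\in\R^n\);
\item\label{stair:b} \(F(A)\) lies in a finite union of affine subspaces of dimension \(m-2\); and
\item\label{stair:c} \(\HH^m(T_F)\leq K_0\cdot L\cdot\HH^{m-1}(A)\).
\end{enumerate}
\end{lem}

\begin{proof}
The statement is invariant under dilations, so we may assume \(L=2^{-n-3}\). For each \(k\geq1\), cover \(A\) by a countable family \(\QQ_k\) of cubes \(Q\) with side lengths \(0<r_Q\leq1/k\) and
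\begin{equation}
\label{eq:cover}
\sum_{Q\in\QQ_k}r_Q^{m-1}\leq2^{m-1}\,\HH^{m-1}(A)+1/k.
\end{equation}

We first discard some positions of the unit grid. Give \(\T^n=\R^n/\Z^n\) its Lebesgue probability measure. Let \(D\) be the compact set of those \(z\in\T^n\) for which some \(a\in A\) satisfies \(a_j\equiv z_j \pmod 1\) for at least \(m-1\) indices \(j\). For a given set of \(m-1\) indices, the points \(a\) of a cube \(Q\) account for a set of \(z\) of measure at most \(r_Q^{m-1}\). By \eqref{eq:cover}, the measure of \(D\) is therefore at most \(2^n(2L)^{m-1}\leq1/4\). Since \(D\) is compact, for some \(0<\e<1/2\) its closed \(\e\)-neighborhood \(D_\e\) in the maximum metric has measure less than \(1/2\). By construction,
\begin{equation}
\label{eq:miss}
\text{if } z\notin D_\e \text{ and } a\in A, \text{ then } \dist(a_j-z_j,\Z)\leq\e \text{ for at most } m-2 \text{ indices } j.
\end{equation}

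We now define the staircases. Let \(\rho\geq0\) be a smooth \(1\)-periodic function with \(\int_0^1\rho=1\) which vanishes outside \(N(\Z,\e)\). Let \(\kappa:\R\to[0,1]\) be smooth, equal to \(0\) on \([-1,1]\) and to \(1\) outside \([-2,2]\). For \(w\in\R/\Z\) and \(z\in\T^n\), put
\[ f_w(s)=\int_0^s\kappa(u)\,\rho(u-w)\,du,\qquad F_z(x)=(f_{z_1}(x_1),\dots,f_{z_n}(x_n)). \]
The integral of \(\rho\) over any interval differs from the length of that interval by at most \(1\). Thus \(\max(0,s-3)\leq f_w(s)\leq s\) for \(s\geq0\), and symmetrically for \(s\leq0\). So \(F_z\) is inward and moves each coordinate by at most \(3\), which gives Property \ref{stair:a}.

The function \(f_w\) is constant on each interval of the complement of \(N(w+\Z,\e)\), and only finitely many of these intervals meet \([-R,R]\). If \(z\notin D_\e\), it follows from \eqref{eq:miss} that each point of \(F_z(A)\) has at least \(n-m+2\) of its coordinates in a fixed finite set. This is Property \ref{stair:b}.

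It remains to find \(z\notin D_\e\) with Property \ref{stair:c}. For a cube \(Q=\prod_j[b_j,b_j+r]\) in \(\QQ_k\), let
\[ \Delta_{Q,j}(w)=f_w(b_j+r)-f_w(b_j)\geq0. \]
However steep the staircase is, Fubini's theorem gives
\begin{equation}
\label{eq:mean}
\int_0^1\Delta_{Q,j}(w)\,dw=\int_{b_j}^{b_j+r}\kappa(u)\,du\leq r.
\end{equation}
Divide \([0,1]\) into at most \(2/r\) intervals of length at most \(r\). As \(t\) ranges over one of these and \(x\) ranges over \(Q\), the \(j\)-th coordinate of \((1-t)x+tF_z(x)\) varies by at most \(4r+\Delta_{Q,j}(z_j)\): changing \(x\) contributes at most \(r+\Delta_{Q,j}(z_j)\), and changing \(t\) at most \(3r\). Hence \(\bigcup_{x\in Q}l(x,F_z(x))\) is covered by at most \((2/r)\prod_j(5+\Delta_{Q,j}(z_j)/r)\) cubes of side \(r\). Summing over \(Q\) and letting \(k\to\infty\), we obtain
\[ \HH^m(T_{F_z})\leq g(z):=\liminf_{k\to\infty}\sum_{Q\in\QQ_k}\frac{2}{r_Q}\left(\frac{\sqrt n\,r_Q}{2}\right)^m\,\prod_{j=1}^n\left(5+\frac{\Delta_{Q,j}(z_j)}{r_Q}\right). \]
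The \(j\)-th factor of the product depends only on \(z_j\), so by \eqref{eq:mean} the integral of the product over \(\T^n\) is at most \(6^n\). Fatou's lemma and \eqref{eq:cover} now yield
\[ \int_{\T^n}g\leq6^n\,n^{m/2}\,\HH^{m-1}(A)\leq\tfrac12\,K_0\cdot L\cdot\HH^{m-1}(A). \]
The complement of \(D_\e\) has measure greater than \(1/2\), so it contains a point \(z\) with \(g(z)\leq K_0\cdot L\cdot\HH^{m-1}(A)\). Take \(F=F_z\).
\end{proof}

\begin{lem}
\label{lem:flow}
Let \(F\) be inward and let \(X=T_F\cup C(F(A),0)\). If \(Y\) is admissible and \(\delta>0\), then \(\phi(Y)\subset N(X,\delta)\) for some \(\phi\in\GG\).
\end{lem}

\begin{proof}
Let \(U\) be the open \(\delta\)-neighborhood of \(X\). Choose \(0<\eta<1\) with \(\eta R<\delta\), then an integer \(q\geq1\) with \((1-\eta)^qR<\delta\), and define
\[ H_t(x)=t\,F(x)+t^q\,(x-F(x)),\qquad \eta\leq t\leq1. \]
The \(j\)-th coordinate of \(H_t(x)\) depends only on \(t\) and \(x_j\). Its derivative in \(x_j\) is \(t^q+(t-t^q)f_j'(x_j)\geq t^q>0\). Its derivative in \(t\) is zero or has the sign of \(x_j\), since this is true of \(f_j(x_j)\) and of \(x_j-f_j(x_j)\). Consequently the smooth vector field \(V_t=-(DH_t)^{-1}\,\partial_tH_t\) is defined on all of \(\R^n\) and satisfies
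\begin{equation}
\label{eq:inward}
\langle V_t(x),x\rangle\leq0.
\end{equation}
By the chain rule, \(H_t(\gamma(t))\) is constant along any solution of \(\gamma'=V_t(\gamma)\). Note also that \(H_1\) is the identity.

We claim that for some \(\e>0\),
\begin{equation}
\label{eq:track}
H_\eta(B)\subset U\qquad\text{and}\qquad H_t(N(A,2\e))\subset U\ \text{ for all }t\in[\eta,1].
\end{equation}
The first inclusion holds because \(|H_\eta(x)|\leq\eta|x|\) and \(0\in X\). For the second, let \(a\in A\). If \(t\geq1-\eta\), then \(H_t(a)\) is within \(\eta R\) of the point \(F(a)+t^q(a-F(a))\) of \(T_F\). If \(t\leq1-\eta\), it is within \((1-\eta)^qR\) of the point \(tF(a)\) of \(C(F(A),0)\). So \(H_t(A)\subset U\) for all \(t\), and compactness provides \(\e\).

Since \(Y\) is admissible, \(Y\setminus N(A,\e)\) lies in a closed ball \(B'\subset\inte(B)\) centered at the origin. Let \(\theta:\R^n\to[0,1]\) be smooth, compactly supported in \(\inte(B)\setminus N(A,\e)\), and equal to \(1\) on \(B'\setminus N(A,2\e)\). Let \(\phi\in\GG\) be the flow of \(\theta\cdot V_t\) from time \(\eta\) to time \(1\).

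Let \(y\in Y\). If \(y\in N(A,\e)\), then \(\phi(y)=y=H_1(y)\in U\). Otherwise \(y\in B'\), and by \eqref{eq:inward} the trajectory \(\gamma\) of \(\theta\cdot V_t\) with \(\gamma(\eta)=y\) remains in \(B'\). Let \(\tau\in[\eta,1]\) be the last time at which \(\gamma\) lies in \(N(A,2\e)\), or let \(\tau=\eta\) if there is no such time. Then \(\theta(\gamma(t))=1\) for \(\tau<t\leq1\), and so
\[ \phi(y)=\gamma(1)=H_1(\gamma(1))=H_\tau(\gamma(\tau)). \]
This point belongs to \(H_\tau(N(A,2\e))\) or to \(H_\eta(B)\), and hence to \(U\) by \eqref{eq:track}.
\end{proof}

\begin{lem}
\label{lem:hull}
If \(Y\) is admissible and \(\delta>0\), then there is \(\psi\in\GG\) with \(|\psi(y)-P(y)|\leq\delta\) for all \(y\in Y\).
\end{lem}

\begin{proof}
Replacing \(Y\) by \(\co(Y\cup A)\), we may assume that \(l(y,P(y))\subset Y\) for all \(y\in Y\). The set \(\{y\in Y:|y-P(y)|\geq\delta/2\}\) is a compact subset of \(\inte(B)\setminus A\). Let \(\theta:\R^n\to[0,1]\) be smooth, equal to \(1\) on this set, and compactly supported in \(\inte(B)\setminus A\). The vector field \(V(x)=\theta(x)\cdot(P(x)-x)\) is Lipschitz.

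Since \(P\) is constant on \(l(y,P(y))\), the trajectory of \(V\) starting at \(y\in Y\) moves monotonically along this segment toward \(P(y)\). Its distance from \(P(y)\) equals \(e^{-t}|y-P(y)|\) for as long as that distance is at least \(\delta/2\). So if \(2Re^{-t_0}<\delta/2\), the time \(t_0\) flow of \(V\) is within \(\delta/2\) of \(P\) on \(Y\).

Mollifications of \(V\) at small scales are smooth, are compactly supported in \(\inte(B)\setminus A\), and converge uniformly to \(V\). By Gronwall's inequality, their time \(t_0\) flows converge uniformly to that of \(V\). Let \(\psi\) be one of these flows which is within \(\delta/2\) of the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The lemmas produce one compact set, independent of \(Y\), into any neighborhood of which every admissible \(Y\) can be moved by an element of \(\GG\). That element depends on \(Y\), but this is harmless: any dense sequence in \(\GG\) will serve for all \(Y\) at once.

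\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(K=K_0^n\). Suppose first that \(A\) is non-empty. If \(\HH^{m-1}(A)>0\), we may decrease \(L\) so that \(L^{m-1}=\HH^{m-1}(A)\). Let \(F\) be given by Lemma \ref{lem:stair},\footnote{If one allows \(L=\infty\), the only additional case is \(\HH^{m-1}(A)=\infty\). There we take \(F=0\), which has Property \ref{stair:b} of Lemma \ref{lem:stair}, while Properties \ref{stair:a} and \ref{stair:c} are vacuous.} let \(X=T_F\cup C(F(A),0)\), and define
\[ Z=P(T_F),\qquad S=P(C(F(A),0)). \]
These are compact subsets of \(\co(A)\), and \(P(X)=Z\cup S\).

By Lemma \ref{lem:stair}\ref{stair:b}, the cone \(C(F(A),0)\) is a bounded subset of a finite union of linear subspaces of dimension \(m-1\). Hence \(S\) is \((m-1)\)-rectifiable, \(\HH^{m-1}(S)<\infty\), and \(\HH^m(S)=0\). Since \(P\) is \(1\)-Lipschitz and fixes \(A\), Properties \ref{stair:a} and \ref{stair:c} of Lemma \ref{lem:stair} give \(Z\subset N(A,K_0\cdot L)\) and \(\HH^m(Z)\leq K_0\cdot L\cdot\HH^{m-1}(A)\). As either \(\HH^{m-1}(A)=0\) or \(\HH^{m-1}(A)=L^{m-1}\), it follows that
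\[ \HH^m(Z\cup S)^{m-1}\leq K\cdot\HH^{m-1}(A)^m. \]
The set \(\co(A)\) is admissible, so \((Z\cup S)\cap\partial B\subset A\). Finally, if \(A\) is \((m-1)\)-rectifiable, then \(A\times[0,1]\) is \(m\)-rectifiable,\footnote{If \(\HH^{m-1}(E)=0\), then \(\HH^m(E\times[0,1])=0\), because for a cube \(Q\) of side \(r\leq1\) the set \(Q\times[0,1]\) is covered by at most \(2/r\) cubes of side \(r\).} and so is its image \(Z\) under the Lipschitz map \((a,t)\mapsto P((1-t)a+tF(a))\). Thus every subset \(\tilde Y\) of \(Z\cup S\) has Properties \ref{main:a}--\ref{main:d} of the theorem.

The space of continuous maps \(B\to\R^n\) is separable in the uniform metric, so \(\GG\) has a countable subset which is dense in this metric. Let \((\phi_i)_{i\in\N}\) list the members of this subset, each infinitely often.

Let \(Y\) be admissible and non-empty (for empty \(Y\) there is nothing to prove), and let \(\delta>0\). Lemma \ref{lem:flow} gives \(\phi\in\GG\) with \(\phi(Y)\subset N(X,\delta)\). Lemma \ref{lem:hull}, applied to the admissible set \(\phi(Y)\), then gives \(\psi\in\GG\) with \(\psi(\phi(Y))\subset N(Z\cup S,2\delta)\). By density, \(\phi_i(Y)\subset N(Z\cup S,3\delta)\) for infinitely many \(i\). We can therefore choose \(i_1<i_2<\cdots\) with
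\[ \phi_{i_k}(Y)\subset N(Z\cup S,1/k). \]
The non-empty compact subsets of \(B\) form a compact space in the Hausdorff metric, so a further subsequence converges, and its limit \(\tilde Y\) is contained in \(Z\cup S\). This proves the theorem for non-empty \(A\).

If \(A\) is empty, apply the above to \(\{0\}\) in place of \(A\). The limits \(\tilde Y\) lie in \(\co(\{0\})=\{0\}\), so the theorem holds with \(S=\{0\}\).
\end{proof}

\begin{thebibliography}{DGM17}

\bibitem[DGM17]{delellis}
C.~De~Lellis, F.~Ghiraldin, and F.~Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 2219--2240.

\bibitem[DS00]{davidsemmes}
G.~David and S.~Semmes, \emph{Uniform rectifiability and quasiminimizing sets of arbitrary codimension}, Mem. Amer. Math. Soc. \textbf{144} (2000), no.~687.

\bibitem[FF60]{federerfleming}
H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

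\bibitem[FK18]{fangkolasinski}
Y.~Fang and S.~Kolasi\'nski, \emph{Existence of solutions to a general geometric elliptic variational problem}, Calc. Var. Partial Differential Equations \textbf{57} (2018), arXiv:1704.06576.

\bibitem[Hir76]{hirsch}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics, vol.~33, Springer, 1976.

\bibitem[HP17]{elliptic}
J.~Harrison and H.~Pugh, \emph{General methods of elliptic minimization}, Calc. Var. Partial Differential Equations \textbf{56} (2017), arXiv:1603.04492.

\bibitem[Pug17]{pugh}
H.~Pugh, \emph{Reifenberg's isoperimetric inequality revisited}, arXiv:1706.00108 (2017).

\bibitem[Rei60]{reifenberg}
E.~R. Reifenberg, \emph{Solution of the Plateau problem for \(m\)-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[Tak26]{takac}
J.~Tak\'a\v{c}, \emph{Perturbations of measures and sets having curves in \(d\) directions}, arXiv:2604.15887 (2026).

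\bibitem[Whi99]{white}
B.~White, \emph{The deformation theorem for flat chains}, Acta Math. \textbf{183} (1999), 255--271.

\end{thebibliography}

\end{document}
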